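\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\A{\mathbb{A}}
\def\Kc{\mathcal{K}}\def\Rc{\mathcal{R}}\def\Uc{\mathcal{U}}\def\Dc{\mathcal{D}}\def\Ec{\mathcal{E}}
\def\eps{\varepsilon}\def\sep{\mathrm{sep}}\def\T{^{\top}}

\begin{document}
\title{Learning schemes with polynomial-time training\\ for high-dimensional nonlinear PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Error bounds for learning-based solvers of nonlinear PDEs usually assume that a nonconvex training problem is solved exactly. We construct solvers whose total cost, training included, is polynomial in the dimension and in the inverse accuracy, provided the exact solution can be approximated by one-hidden-layer networks with polynomially bounded weights or by tensor trains of polynomial size. The result covers semilinear heat equations with a Lipschitz nonlinearity in the solution and its gradient, and the associated variational inequalities. It also covers fully nonlinear Bellman equations whose controlled, possibly degenerate, volatility stays within bounded Frobenius distance of the identity. The output is a network that approximates the whole solution in a Gaussian $L^2$ norm. For these equations, tensor-train approximations of polynomial size can be computed in polynomial time if and only if they exist. A lower bound shows that the restriction on the size of the controls cannot be removed.
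\end{abstract}

\noindent{\bf Key words:} Nonlinear PDEs in high dimension, optimization error, backward SDEs, optimal stopping, Bellman equations, tensor trains.

\noindent{\bf MSC Classification:} 60H35, 65C05, 65M15, 65Y20.

\section{Introduction}

We study the cost of solving, for large $d$, three parabolic problems on $[0,T)\times\R^d$ with terminal condition $u(T,\cdot)=g$. They are the semilinear equation, its variational inequality, and the Bellman equation:
\begin{gather}
\partial_tu+\tfrac12\Delta u+f(t,x,u,Du)=0,\label{SL}\\
\min\big[-\partial_tu-\tfrac12\Delta u-f(t,x,u,Du),\;u-g\big]=0,\label{VI}\\
\partial_tu+\max_{a\in\A}\big[b(x,a)\cdot Du+\tfrac12\sigma\sigma\T(x,a):D^2u+f(t,x,a)\big]=0.\label{HJB}
\end{gather}

Hur\'e, Pham and Warin \cite{HPW} solve semilinear equations and variational inequalities by training a network at each step of a backward induction. Their error bound assumes that every loss is minimized exactly, and it involves the best approximation of functions generated by the scheme itself. Their experiments suggest that the only real obstacle is the capacity of the networks to represent the solution. This raises a basic question: {\it if the solution has a small representation, can one find such a representation in polynomial time?}

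Earlier work falls into four groups.
\begin{itemize}
\item Deep learning schemes \cite{EHJ,HPW,BEJ,PWG} perform well in practice. Approximation \cite{HJKN} and generalization \cite{OXW} errors have been bounded polynomially in some cases. The recent account in \cite{BDF} records that there is no proof that these schemes avoid the curse of dimensionality.
\item With random features, training is a linear regression. This gives a complete polynomial bound for linear Black--Scholes type equations \cite{Gon}, and a full error analysis for semilinear equations in which the width is supplied by universal approximation \cite{NSW}.
\item Nonlinear Monte Carlo methods compute single values of $u$ at polynomial cost for semilinear equations \cite{HJKNW}, now including gradient nonlinearities \cite{BDF}. They do not return a representation of $u$, and they do not treat \eqref{VI} or \eqref{HJB}. For general optimal stopping, the cost in \cite{CG} is exponential in the inverse accuracy.
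\item Tensor trains have been used for backward regression \cite{RSN} and for Bellman equations \cite{DKK}. They are fitted by alternating iterations, without a polynomial guarantee.
\end{itemize}

We answer the question positively for all three problems (Theorem \ref{main}). The notion of a small representation includes one-hidden-layer networks of any width, Barron functions and tensor trains. It is imposed on the exact solution only. The algorithms do not know the hidden features and access the data only through evaluations. To our knowledge, this is the first polynomial bound of this kind, training included, for these equations.

The proofs have three parts. The first is a compression routine that does not increase the distance to any function with a small representation. It adapts to point evaluations the learning of matrix product states in \cite{Cra} and \cite[Appendix B]{Bak}, which is a form of the TT-SVD \cite{Ose}. The required matrices are estimated from pairs of queries, as in \cite{KM}. The second part inserts this routine in a backward scheme for \eqref{SL} and \eqref{VI}.

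The third part treats \eqref{HJB}, where we have no $L^2$ stability for the backward step. We replace the induction by a convex problem over all dates at once, namely a penalized search for the smallest supersolution. This idea comes from the linear programming approach to control \cite{FV,dFVR}, and our residual uses the Hermite weights of \cite{FTW}. The main point is that a penalty of polynomial size, sampled under one Gaussian law, controls the error along every controlled trajectory. We prove this with a change of drift related to that of \cite{EMZ}.

Our training is not stochastic gradient descent on network weights, and we prove nothing about that method. The exponents are large, and we report no experiments. Equations that are nonconvex in the Hessian are not covered.

Section \ref{secNN} introduces the function classes and Section \ref{secalgo} the schemes. Section \ref{secconv} contains the main theorem and the proofs. Section \ref{secex} gives examples and the lower bound.

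\section{Shallow networks and tensor trains as function approximators}\label{secNN}

Throughout, $|\cdot|$ is the Euclidean or Frobenius norm and $\zeta$ is a standard Gaussian vector in $\R^d$. We write $\gamma^c$ for the law of $\sqrt c\,\zeta$, and $P_c\varphi(x)=\E\varphi(x+\sqrt c\,\zeta)$. The numbers $T>0$ and $K,L\ge1$ are fixed, and $C$ denotes constants that depend only on them.

For $1\le k\le d$, split $x=(x',x'')$, where $x'$ consists of the first $k$ coordinates. A function $G\in L^2(\gamma^c)$ is then the kernel of a Hilbert--Schmidt operator $G^{[k]}$ between the $L^2$ spaces of $x''$ and $x'$. Define the {\it separation norm}
\[
\|G\|_\sep=\max_{1\le k\le d}\ \big(\text{sum of the singular values of }G^{[k]}\big).
\]
By duality between the operator and nuclear norms,
\begin{equation}\label{dual}
|\langle F,G\rangle|\le\|F^{[k]}\|_{\rm op}\,\|G\|_\sep,\qquad 1\le k\le d.
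\end{equation}

A {\it tensor-train network} of rank $r$ and order $n$ is a function
\[
\Uc(x)=\mathcal W_1(x_1)\mathcal W_2(x_2)\cdots\mathcal W_d(x_d),
\]
where $\mathcal W_k$ is an $r_{k-1}\times r_k$ matrix of polynomials of degree less than $n$, with $r_k\le r$ and $r_0=r_d=1$. Its size is $dnr^2$. Since $4yz=(y+z)^2-(y-z)^2$, it is also a feedforward network of polynomial size with the square activation function.

\begin{Proposition}\label{classes}
Let $c\le T+1$.
\begin{itemize}
\item[(i)] A tensor-train network of rank $r$ satisfies $\|\Uc\|_\sep\le\sqrt r\,\|\Uc\|_{L^2(\gamma^c)}$.
\item[(ii)] If $G(x)=\int e^{i\theta\cdot x}\,\mathfrak m(d\theta)$, as for the functions of \cite{Bar}, then $\|G\|_\sep\le|\mathfrak m|(\R^d)$.
\item[(iii)] If $\varrho$ is $1$-Lipschitz, then, whatever the number of neurons,
\[
\Big\|\sum_jc_j\varrho(a_j\cdot x+b_j)\Big\|_\sep\le\sum_j|c_j|\big(|\varrho(b_j)|+C|a_j|\big).
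\]
\end{itemize}
\end{Proposition}

\begin{proof}
In (i), each $\Uc^{[k]}$ has rank at most $r$. In (ii), $e^{i\theta\cdot x}$ has rank one and norm one for every $k$.

For (iii), consider one neuron and put $\psi(z)=\varrho(b+\sqrt c\,|a|z)-\varrho(b)$. The function $\chi(z)=\psi(z)/(1+z^2)$ has $H^1(\R)$ norm at most $C|a|$. Hence $\chi(z)=\int e^{i\theta z}\hat\chi(\theta)d\theta$ with $\|\hat\chi\|_{L^1}\le C|a|$. Write $a\cdot x=\sqrt c\,|a|(z'+z'')$, where $z'$ and $z''$ are centered Gaussian functions of $x'$ and $x''$ with variance at most one. Then
\[
\psi(z'+z'')=\int\big(1+z'^2+2z'z''+z''^2\big)e^{i\theta z'}e^{i\theta z''}\hat\chi(\theta)\,d\theta .
\]
The kernel multiplying $\hat\chi(\theta)$ is a sum of four rank-one kernels of bounded norm.
\end{proof}

Fix $s\in(0,1]$. Let $\mu_t=\gamma^{s+t}$, the law at time $t$ of a Brownian motion with initial law $\gamma^s$, and let $\|\cdot\|_t$ be the norm of $L^2(\mu_t)$. The approximation error of the solution is
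\begin{equation}\label{rho}
\rho_B=\sup_{0\le t\le T}\ \inf\big\{\|u(t,\cdot)-G\|_t:\ \|G\|_\sep\le B\big\},\qquad B\ge1,
\end{equation}
where the separation norm is taken under $\mu_t$.

\section{Learning schemes with explicit training}\label{secalgo}

\subsection{Setting}

The parameter $\Lambda\ge1$ below may grow with $d$. We always assume that $f$ and $g$ are bounded by $\Lambda$ and $\Lambda$-Lipschitz in $x$, and that $f$ is $\frac12$-H\"older in $t$ with constant $\Lambda$.

\medskip\noindent{\bf (H1)} For \eqref{SL} and \eqref{VI}: $f(t,x,y,z)$ is $L$-Lipschitz in $(y,z)$.

\medskip\noindent{\bf (H2)} For \eqref{HJB}: $\A$ is a compact metric space, the coefficients are continuous, $|b|\le K$, $|\sigma-I|\le K$, and $b,\sigma$ are $L$-Lipschitz in $x$. Moreover, at least one of the following holds:
\begin{itemize}
\item[(a)] $\sigma$ does not depend on $x$;
\item[(b)] each $u(t,\cdot)$ has a $\Lambda$-Lipschitz gradient.
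\end{itemize}

No ellipticity and no smallness of $K$ or $L$ is required. An {\it operation} is a real arithmetic operation, a square root, a comparison, a Gaussian or uniform draw, or an evaluation of $f$ or $g$. For \eqref{HJB}, we also count as one operation the evaluation of $(b,\sigma,f)$ at a measurable maximizer of the bracket, for given values of $(t,x,Du,D^2u)$.

The function $u$ is the viscosity solution given by the usual probabilistic representation. For \eqref{SL} and \eqref{VI}, let $X_t=X_0+W_t$. Then $Y_t=u(t,X_t)$ solves
\begin{equation}\label{BSDE}
Y_t=Y_0-A_t+\int_0^tZ_r\cdot dW_r,\qquad A_t=\int_0^tf(r,X_r,Y_r,Z_r)\,dr+\Kc_t,\qquad Y_T=g(X_T).
\end{equation}
For \eqref{SL}, $\Kc=0$. For \eqref{VI}, $\Kc$ is continuous and nondecreasing, $\Kc_0=0$, $Y_t\ge g(X_t)$, and $\int(Y_t-g(X_t))d\Kc_t=0$; see \cite{EKP}. For \eqref{HJB},
\[
u(t,x)=\sup_\alpha\E\Big[\int_t^Tf(r,X_r,\alpha_r)dr+g(X_T)\Big],\qquad dX_r=b(X_r,\alpha_r)dr+\sigma(X_r,\alpha_r)dW_r,\quad X_t=x,
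\]
and the dynamic programming principle holds \cite{Pham}. In all three cases,
\begin{equation}\label{reg}
|u|\le R:=(1+T)\Lambda,\qquad|u(t,x)-u(t',x')|\le C\Lambda\big(|x-x'|+\sqrt{d\,|t-t'|}\,\big).
\end{equation}
These estimates are standard, and we indicate why $C$ is independent of $d$. For \eqref{BSDE}, the comparison theorem gives $u(t,x)\le u(t,x')+c(t)|x-x'|$, where $-c'=Lc+\Lambda$ and $c(T)=\Lambda$. For \eqref{HJB}, two trajectories with the same control satisfy $\E|X_r-X'_r|^2\le C|x-x'|^2$ by Gronwall's lemma. The bound in time then follows from dynamic programming, because $f$ is bounded and $\E|X_\tau-x|\le C\sqrt{d(t'-t)}$ for stopping times $\tau\in[t,t']$. For \eqref{VI} one also uses $g\le u(t',\cdot)$.

We use the grid $t_i=ih$ with $h=T/N\le1$, and write $u_i=u(t_i,\cdot)$. The truncation of $y$ to $[-M,M]$ is denoted by $[y]_M$.

\subsection{The compression routine}

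The input is a {\it sampler} for a function $F$: for any $x$ it returns independent copies of a random variable $\hat F(x)$ with mean $F(x)$. We are given a measure $\gamma^c$ with $c\le T+1$, and $M\ge1$ such that $\E|\hat F(\sqrt c\,\zeta)|^4\le M^4$. Given also $B,\Lambda'\ge1$ and $\delta,p\in(0,1]$, set
\[
M'=\frac{4M^2}\delta,\qquad n=\Big\lceil\frac{64c\Lambda'^2}{\delta^2}\Big\rceil,\qquad\tau=\frac{\delta^2}{48dB},\qquad\bar r=\frac{2M'^2}{\tau^2}.
\]
Replace $\hat F$ by $[\hat F]_{M'}$. Let $e$ be the vector of the first $n$ orthonormal Hermite polynomials of variance $c$. The routine {\sc Comp} uses a sample size $m$, fixed in Section \ref{seccomp}, and runs as follows.
\begin{itemize}
\item Start from $\phi^0=1$. For $k=1,\dots,d$:
\begin{itemize}
\item Put $\psi^k=\phi^{k-1}(x_1,\dots,x_{k-1})\otimes e(x_k)$.
\item Let $\hat\Sigma_k$ be the symmetric part of the average of $m$ independent copies of
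\begin{equation}\label{pair}
\psi^k(x')\psi^k(\tilde x')\T\,\hat F(x',x'')\,\hat F(\tilde x',x'').
\end{equation}
Here $x',\tilde x'\in\R^k$ and $x''\in\R^{d-k}$ are independent centered Gaussian vectors of covariance $cI$, and the two calls to $\hat F$ are independent.
\item By Jacobi rotations, find an orthogonal matrix $O$ such that the off-diagonal part of $O\T\hat\Sigma_kO$ has norm at most $\tau^2/4$.
\item Let $O_k$ consist of the columns of $O$ whose diagonal entry is at least $\tau^2$, and put $\phi^k=O_k\T\psi^k$.
\end{itemize}
\item Estimate $\beta=\E[\phi^d\hat F]$ by an average $\hat\beta$ of $m$ samples. Return $\Uc=\hat\beta\cdot\phi^d$.
\end{itemize}
The routine stops and returns $0$ if some $|\hat\Sigma_k|$ exceeds $M'^2+\tau^2$, or if some $O_k$ has no column or more than $\bar r$ columns. The output is a tensor-train network of rank at most $\bar r$. In the schemes below, $\Lambda'$ is the Lipschitz constant $C\Lambda$ of \eqref{reg}.

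\subsection{Semilinear equations and variational inequalities: scheme CBDP}

The compressed backward dynamic programming scheme starts from $V_N=g$. For $i=N-1,\dots,0$, define
\begin{gather*}
y_i(x)=\E\,V_{i+1}(x+\sqrt h\zeta),\qquad z_i(x)=h^{-1/2}\,\E\big[V_{i+1}(x+\sqrt h\zeta)\zeta\big],\\
\tilde F_i(x)=y_i(x)+hf\big(t_i,x,y_i(x),z_i(x)\big).
\end{gather*}
Put $F_i=\tilde F_i$ for \eqref{SL}, and $F_i=\max(\tilde F_i,g)$ for \eqref{VI}. Let $\hat F_i$ be given by the same formulas, with $y_i,z_i$ replaced by averages of $m_0$ fresh samples. Then set
\[
\Uc_i=\text{\sc Comp}(\hat F_i)\ \text{ under }\mu_{t_i},\qquad V_i=[\Uc_i]_R .
\]

\subsection{Bellman equations: scheme CSD}\label{secCSD}

The compressed supersolution descent scheme targets one date $t_j$, with $j<N$. Put
\[
\eta=h^{1/5},\qquad\eta'=\eta+h,\qquad\mu_i^-=\gamma^{s+t_i-\eta},\qquad\omega=C_0\Lambda d^2\sqrt\eta,
\]
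and take $N$ large enough that $\eta\le s/2$. The constant $C_0\ge1$ is fixed in Lemma \ref{feas}. Let $\Dc^a\varphi=b(\cdot,a)\cdot D\varphi+\frac12(\sigma\sigma\T(\cdot,a)-I):D^2\varphi$.

For bounded measurable functions $V=(V_0,\dots,V_{N-1})$, with the convention $V_N=g$, define the residuals
\[
\Rc_i^a(V)=\frac{P_{\eta'}V_{i+1}-P_\eta V_i}{h}+\Dc^aP_{\eta'}V_{i+1}+f(t_i,\cdot,a)-\omega,\qquad\Rc_i(V)=\max_{a\in\A}\Rc_i^a(V).
\]
The loss is the convex functional
\begin{equation}\label{J}
J(V)=\int V_j\,d\mu_{t_j}+2\kappa h\sum_{i<N}\int\Rc_i(V)^+\,d\mu_i^-,
\end{equation}
where $1\le\kappa\le CN^C$ is fixed in Lemma \ref{cert}. Gaussian integration by parts gives
\begin{gather}
h\Rc_i^a(V)(x)=\E\big[\pi^a(x,\zeta)V_{i+1}(x+\sqrt{\eta'}\zeta)-V_i(x+\sqrt\eta\,\zeta)\big]+h\big(f(t_i,x,a)-\omega\big),\label{weights}\\
\pi^a(x,\zeta)=1+\frac h{\sqrt{\eta'}}\,b(x,a)\cdot\zeta+\frac h{2\eta'}\big(\sigma\sigma\T(x,a)-I\big):(\zeta\zeta\T-I).\notag
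\end{gather}

For given $V$ and $x$, let $\hat\Rc_i^a$ be \eqref{weights} divided by $h$, with the expectation replaced by an average of $m_0$ fresh samples. One call to the maximizer gives an action $a_i(x)$ maximizing $\hat\Rc_i^a$. Put $\iota_i(x)=1$ if this maximum is positive, and $\iota_i(x)=0$ otherwise.

Let $\xi_i\sim\mu_i^-$ be independent of $\zeta$. Both $\xi_i+\sqrt\eta\,\zeta$ and $\xi_{i-1}+\sqrt{\eta'}\zeta$ have law $\mu_{t_i}$. Given $y$, draw $\xi$ from the law of $\xi_i$ conditioned on $\xi_i+\sqrt\eta\,\zeta=y$. For $i\ge1$, draw $(\xi',\zeta')$ from the law of $(\xi_{i-1},\zeta)$ conditioned on $\xi_{i-1}+\sqrt{\eta'}\zeta=y$. These conditional laws are explicit Gaussians. Set
\[
\hat S_i(V)(y)=1_{i=j}-2\kappa\,\iota_i(\xi)+2\kappa\,1_{i\ge1}\,\iota_{i-1}(\xi')\,\pi^{a_{i-1}(\xi')}(\xi',\zeta').
\]
We shall see that this is a sampler for an approximate subgradient of $J$. The scheme starts from $V^0=0$ and, for a step size $\lambda$, iterates
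\[
V_i^{q+1}=\big[\text{\sc Comp}\big(V_i^q-\lambda\hat S_i(V^q)\big)\big]_R\ \text{ under }\mu_{t_i},\qquad i<N.
\]
It returns the average $\bar V$ of $V^0,\dots,V^{\bar q-1}$.

\section{Convergence analysis}\label{secconv}

\begin{Theorem}[Polynomial complexity, training included]\label{main}
Assume {\bf (H1)} for \eqref{SL} or \eqref{VI}, or {\bf (H2)} for \eqref{HJB}. There are a constant $C$, depending only on $T,K,L$, and a randomized algorithm with the following properties. Given $t\in[0,T]$, $s,\eps\in(0,1]$ and $B\ge1$, it performs at most $(QB)^C$ operations, where
\[
Q=\frac{2d\Lambda}{s\,\eps},
\]
and returns a tensor-train network $\Uc$. If $\rho_B\le Q^{-C}$, then $\|\Uc-u(t,\cdot)\|_t\le\eps$ with probability at least $1-\eps$.
\end{Theorem}

The threshold $Q^{-C}$ does not depend on $B$. This gives the following equivalence.

\begin{Corollary}\label{iff}
Consider a family of such equations indexed by $d$, with $T,K,L,s$ fixed and $\Lambda$ polynomial in $d$. The following statements are equivalent, all polynomial bounds being uniform in $t\in[0,T]$ and $\eps\in(0,1)$.
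\begin{itemize}
\item[(i)] $\rho_B\le\eps$ for some $B$ polynomial in $d/\eps$.
\item[(ii)] $u(t,\cdot)$ is within $\eps$, in $L^2(\mu_t)$, of a tensor-train network of size polynomial in $d/\eps$.
\item[(iii)] Such a network can be computed, with probability at least $1-\eps$, in a number of operations polynomial in $d/\eps$.
\end{itemize}
They hold if $u(t,\cdot)$ is within $\eps$ of a one-hidden-layer network with Lipschitz activation whose width and weights are polynomial in $d/\eps$.
\end{Corollary}

\begin{proof}
Theorem \ref{main}, with (i) used at accuracy $Q^{-C}$, gives (iii). Clearly (iii) implies (ii). The remaining claims follow from Proposition \ref{classes}.
\end{proof}

\subsection{Convergence of the compression routine}\label{seccomp}

\begin{Proposition}\label{comp}
For a suitable $m$, {\sc Comp} uses at most $(2dMB\Lambda'/(\delta p))^C$ operations and calls to the sampler. With probability at least $1-p$, its output satisfies, for every $\Lambda'$-Lipschitz function $w$,
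\begin{equation}\label{nonexp}
\|\Uc-w\|\le\|F-w\|+2\inf_{\|G\|_\sep\le B}\|w-G\|+\delta,
\end{equation}
where the norms are those of $L^2(\gamma^c)$.
\end{Proposition}

The coefficient of $\|F-w\|$ is exactly one. A larger coefficient would be raised to the power $N$ in a backward induction.

\begin{proof}
{\it Step 1: sampling.} Let $\bar F$ be the mean of the truncated sampler. Since $|y-[y]_{M'}|\le y^2/M'$, we have $\|\bar F-F\|\le\delta/4$.

By induction, $\psi^k$ and $\phi^k$ are orthonormal families. Given the previous stages, \eqref{pair} has mean $\Sigma_k=\E[v_k(x'')v_k(x'')\T]$, where $v_k(x'')=\E[\psi^k(x')\bar F(x',x'')\mid x'']$. Bessel's inequality gives $\operatorname{Tr}\Sigma_k\le M'^2$.

The second moment of the norm of \eqref{pair} is at most $M'^4(n\bar r)^2$, and $\E|\phi^d\hat F|^2\le M'^2\bar r$. By Chebyshev's inequality, a polynomial $m$ ensures that, with probability at least $1-p$,
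\[
|\hat\Sigma_k-\Sigma_k|\le\tau^2/4\ \text{ for all }k,\qquad|\hat\beta-\beta|\le\delta/4 .
\]
We work on this event. Then $|\hat\Sigma_k|\le M'^2+\tau^2$. Each retained column $o$ satisfies $o\T\Sigma_ko\ge3\tau^2/4$, so there are at most $\bar r$ of them. If there is none, the argument below applies with empty families. The matrix $O_\perp$ of discarded columns satisfies
\begin{equation}\label{disc}
\|O_\perp\T\Sigma_kO_\perp\|_{\rm op}\le\tau^2+\tau^2/4+\tau^2/4=3\tau^2/2 .
\end{equation}
Each Jacobi rotation, applied to a largest off-diagonal entry, multiplies the squared off-diagonal norm by at most $1-(n\bar r)^{-2}$. The total cost is therefore polynomial.

{\it Step 2: the discarded part is almost orthogonal to the class.} Let $\Pi_k$ and $\Pi_k'$ be the orthogonal projections on $\operatorname{span}(\phi^k)\otimes L^2(x'')$ and $\operatorname{span}(\psi^k)\otimes L^2(x'')$, with $\Pi_0=I$. Let $G'$ be a polynomial of degree less than $n$ in each variable, with $\|G'\|_\sep\le B$. Then $\Pi_k'G'=\Pi_{k-1}G'$, and hence
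\[
\langle\bar F-\Pi_d\bar F,G'\rangle=\sum_{k=1}^d\langle(\Pi_{k-1}-\Pi_k)\bar F,G'\rangle=\sum_{k=1}^d\langle(\Pi_k'-\Pi_k)\bar F,G'\rangle .
\]
The squared operator norm of $((\Pi_k'-\Pi_k)\bar F)^{[k]}$ is the left side of \eqref{disc}. By \eqref{dual}, the sum is at most $\sqrt{3/2}\,\tau dB$. Therefore
\[
\|\Pi_d\bar F-G'\|^2=\|\bar F-G'\|^2-\|\bar F-\Pi_d\bar F\|^2+2\langle\bar F-\Pi_d\bar F,G'\rangle\le\|\bar F-G'\|^2+(\delta/4)^2 .
\]

{\it Step 3: conclusion.} Let $\|G\|_\sep\le B$, and let $G'$ be its projection on the polynomials of degree less than $n$ in each variable. This projection multiplies $G^{[k]}$ on both sides by contractions, so $\|G'\|_\sep\le B$. The Hermite expansion of $w$, together with $\|Dw\|\le\Lambda'$, gives
\[
\|w-G'\|\le\|w-G\|+\Lambda'\sqrt{c/n}\le\|w-G\|+\delta/8 .
\]
Since $\|\Uc-\Pi_d\bar F\|=|\hat\beta-\beta|$, Step 2 yields
\[
\|\Uc-w\|\le\delta/2+\|\bar F-G'\|+\|G'-w\|\le3\delta/4+\|F-w\|+2\|w-G'\| .
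\]
This proves \eqref{nonexp}.
\end{proof}

\subsection{Convergence of CBDP}

In this subsection $X_0\sim\gamma^s$. Expectations refer to $X$ only, and $\E_i$ is the conditional expectation at time $t_i$.

\begin{Theorem}[Consistency and cost of CBDP]\label{thA}
Assume {\bf (H1)} and let $\eps\in(0,1]$. The parameters can be chosen so that CBDP uses at most $(2d\Lambda NB/\eps)^C$ operations and, with probability at least $1-\eps$,
\[
\max_{i<N}\|\Uc_i-u_i\|_{t_i}^2+\sum_{i<N}\E\int_{t_i}^{t_{i+1}}|Z_t-z_i(X_{t_i})|^2dt\le C\big(d\Lambda^2N^{-1/4}+N^2\rho_B^2+\eps^2\big).
\]
\end{Theorem}

\begin{proof}
We have $|\hat F_i|\le2R$ and $|\E\hat F_i(x)-F_i(x)|\le C\Lambda\sqrt{d/m_0}$, where this expectation is over the sampler. Choose $m_0$ so that the bias is at most $\eps/N$, and run {\sc Comp} with $\delta=p=\eps/N$. With probability at least $1-\eps$, for all $i$,
\begin{equation}\label{step}
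\|V_i-u_i\|_{t_i}\le\|\Uc_i-u_i\|_{t_i}\le\|F_i-u_i\|_{t_i}+2\rho_B+2\eps/N .
\end{equation}
The cost is as stated, because each $V_{i+1}$ is stored explicitly and no simulations are nested.

{\it Step 1: the reflection.} Let $0\le r\le t'\le T$. By \eqref{BSDE} and \eqref{reg}, $\E[\Kc_{t'}-\Kc_r\mid\mathcal F_r]\le C\Lambda\sqrt{d(t'-r)}$, and $\E\Kc_T\le C\Lambda$. Hence
\[
\E(\Kc_{t'}-\Kc_t)^2=2\,\E\int_t^{t'}\E[\Kc_{t'}-\Kc_r\mid\mathcal F_r]\,d\Kc_r\le C\Lambda\sqrt{d(t'-t)}\;\E(\Kc_{t'}-\Kc_t).
\]
On any partition of mesh $H$, the increments therefore satisfy
\begin{equation}\label{QV}
\sum\E(\Delta\Kc)^2+\sum\E(\Delta A)^2\le C\Lambda^2\sqrt{dH}.
\end{equation}
Put $G_t=Y_t-g(X_t)$. Since $\int G\,d\Kc=0$, we have $G_{t_i}\Delta\Kc_i\le\Delta\Kc_i\sup_{[t_i,t_{i+1}]}|G_t-G_{t_i}|$. The Cauchy--Schwarz inequality, \eqref{reg} and \eqref{QV} give
\begin{equation}\label{compl}
\sum_i\E[G_{t_i}\Delta\Kc_i]\le C\Lambda^2d\,h^{1/4}.
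\end{equation}

{\it Step 2: regularity of $Z$.} Let $\bar Z_i=h^{-1}\E_i\int_{t_i}^{t_{i+1}}Z_tdt$ and $\eps_i^Z=\E\int_{t_i}^{t_{i+1}}|Z_t-\bar Z_i|^2dt$. Group the time steps into blocks of $\lceil h^{-1/3}\rceil$ steps, the last block being possibly shorter.

On a block $[t',t'']$, the process $\tilde Z_t=DP_{t''-t}u(t'',\cdot)(X_t)$ is a martingale bounded by $C\Lambda$. It is the integrand in the martingale representation of $Y_{t''}$. By \eqref{BSDE},
\[
\E\int_{t'}^{t''}|Z_t-\tilde Z_t|^2dt\le\E(A_{t''}-A_{t'})^2 .
\]
By orthogonality of martingale increments, the sum of $\E\int_{t_i}^{t_{i+1}}|\tilde Z_t-\tilde Z_{t_i}|^2dt$ over the block is at most $C\Lambda^2h$. There are at most $Ch^{-2/3}$ blocks, each of length at most $2h^{2/3}$. Since $\bar Z_i$ is an $L^2$ projection, \eqref{QV} gives
\begin{equation}\label{regZ}
\sum_i\eps_i^Z\le C\Lambda^2\sqrt d\,h^{1/3}.
\end{equation}

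{\it Step 3: one backward step.} We evaluate $y_i,z_i,\tilde F_i,F_i$ at $X_{t_i}$, and set
\[
e_i=V_i(X_{t_i})-Y_{t_i},\qquad\bar e_i=F_i-Y_{t_i},\qquad\alpha_i=\E(\E_ie_{i+1})^2,\qquad\Xi_i=\E\int_{t_i}^{t_{i+1}}|Z_t-z_i|^2dt .
\]
By \eqref{BSDE}, $\tilde F_i-Y_{t_i}=\E_ie_{i+1}+\delta f_i-\E_i\Delta\Kc_i$, where
\[
\delta f_i=\E_i\int_{t_i}^{t_{i+1}}\big(f(t_i,X_{t_i},y_i,z_i)-f(t,X_t,Y_t,Z_t)\big)dt .
\]
If $F_i\ne\tilde F_i$, then $\tilde F_i<F_i=g(X_{t_i})\le Y_{t_i}$. So in all cases $\bar e_i^2\le\bar e_i(\tilde F_i-Y_{t_i})$. For \eqref{VI} we also have $-\bar e_i\le G_{t_i}$, and for \eqref{SL} we have $\Kc=0$. Consequently
\begin{equation}\label{proj}
\E\bar e_i^2\le\E(\E_ie_{i+1}+\delta f_i)^2+2\,\E[G_{t_i}\Delta\Kc_i].
\end{equation}

Next, $h(z_i-\bar Z_i)=\E_i[(e_{i+1}-\Delta A_i)\Delta W_i]$. The constant $1$ and the coordinates of $\Delta W_i/\sqrt h$ are orthonormal, so Bessel's inequality gives
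\begin{equation}\label{Xi}
\Xi_i=\eps_i^Z+h\,\E|z_i-\bar Z_i|^2\le\eps_i^Z+2(\E e_{i+1}^2-\alpha_i)+2\,\E(\Delta A_i)^2 .
\end{equation}
Since $y_i=\E_ie_{i+1}+\E_iY_{t_{i+1}}$, {\bf (H1)} and \eqref{reg} give $\E\,\delta f_i^2\le C_1h(\Lambda^2dh^2+h\alpha_i+\Xi_i)$ for a constant $C_1$. By Young's inequality,
\[
\E(\E_ie_{i+1}+\delta f_i)^2\le(1+4C_1h)\Big[\alpha_i+\tfrac14\big(\Lambda^2dh^2+h\alpha_i+\Xi_i\big)\Big].
\]
Write $\Xi_i/4=\Xi_i/2-\Xi_i/4$ and bound $\Xi_i/2$ by \eqref{Xi}. With \eqref{proj}, we obtain
\[
\E\bar e_i^2+\tfrac14\Xi_i\le(1+Ch)\,\E e_{i+1}^2+C\ell_i,\qquad\ell_i=\Lambda^2dh^2+\eps_i^Z+\E(\Delta A_i)^2+\E[G_{t_i}\Delta\Kc_i].
\]

{\it Step 4: summation.} By \eqref{step},
\[
\E e_i^2\le\|\Uc_i-u_i\|_{t_i}^2\le(1+h)\,\E\bar e_i^2+(1+h^{-1})(2\rho_B+2\eps/N)^2 .
\]
Moreover $e_N=0$, and $\sum_i\ell_i\le C\Lambda^2dh^{1/4}$ by \eqref{QV}--\eqref{regZ}. The discrete Gronwall lemma, followed by summation over $i$ for the terms $\Xi_i$, gives the result.
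\end{proof}

\subsection{Convergence of CSD}

\begin{Theorem}[Consistency and cost of CSD]\label{thB}
Assume {\bf (H2)}, let $\eta\le s/2$, and let $\eps\in(0,1]$. The parameters can be chosen so that CSD uses at most $(2d\Lambda NB/\eps)^C$ operations and, with probability at least $1-\eps$,
\[
\|P_\eta\bar V_j-u_j\|_{L^1(\mu_j^-)}\le C\big(d^2\Lambda N^{-1/10}+\eps+\eps^{-1}\Lambda N^C\rho_B\big).
\]
\end{Theorem}

Call a process {\it admissible} if $X_r=x+\int_0^rb_q\,dq+\int_0^r\sigma_q\,dW_q$, with progressively measurable coefficients satisfying $|b_q|\le K$ and $|\sigma_q-I|\le K$. The law of $X_t$ can be singular. The first lemma shows that, up to small errors, it is nevertheless dominated by a polynomial multiple of the Gaussian law.

\begin{Lemma}\label{cover}
Let $X$ be admissible, $0<\delta\le t\le T$, $\delta\le1$ and $\vartheta\in(0,1]$. For every bounded Lipschitz function $\varphi\ge0$,
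\[
\E\varphi(X_t)\le\Big(\frac2{\delta\vartheta}\Big)^CP_t\varphi(x)+\vartheta\|\varphi\|_\infty+2K\sqrt\delta\,\operatorname{Lip}(\varphi).
\]
\end{Lemma}

\begin{proof}
Put
\[
U_r=X_r-x-W_r,\qquad\theta_r=\int_0^{r\wedge(t-\delta)}\frac{dU_q}{t-q},\qquad\Ec=\int_0^t|\theta_r|^2dr .
\]
Integration by parts gives $\int_0^t\theta_rdr=U_{t-\delta}$. So the variable $\tilde X=x+W_t+\int_0^t\theta_rdr$ satisfies $\E|X_t-\tilde X|=\E|U_t-U_{t-\delta}|\le2K\sqrt\delta$.

The process $(t-r)|\theta_r|^2$ vanishes at $r=0$ and at $r=t$. By It\^o's formula,
\[
\Ec=\mathcal M+2\int_0^{t-\delta}\theta_r\cdot b_r\,dr+\int_0^{t-\delta}\frac{|\sigma_r-I|^2}{t-r}dr,\qquad\mathcal M=2\int_0^{t-\delta}\theta_r\cdot(\sigma_r-I)dW_r .
\]
The second term is at most $\Ec/4+4K^2T$, and the third is at most $K^2\log(T/\delta)$. The quadratic variation of $\mathcal M$ is at most $4K^2\Ec$.

Let $y=\log(2/\vartheta)$. Apply Markov's inequality to the stochastic exponentials of $\mathcal M/(8K^2)$ and of $\int\theta\cdot dW$. Outside an event of probability at most $\vartheta$,
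\[
\mathcal M\le\Ec/4+8K^2y,\qquad\int_0^t\theta_r\cdot dW_r\le\Ec/2+y .
\]
When these inequalities hold, $\Ec\le2K^2(8y+4T+\log(T/\delta))$, and therefore
\[
\mathcal Z:=\exp\Big(-\int_0^t\theta_r\cdot dW_r-\Ec/2\Big)\ge e^{-\Ec-y}\ge(\delta\vartheta/2)^C .
\]
Girsanov's theorem, with localization and Fatou's lemma, gives $\E[\mathcal Z\varphi(\tilde X)]\le P_t\varphi(x)$. Hence $\E\varphi(\tilde X)\le(2/(\delta\vartheta))^CP_t\varphi(x)+\vartheta\|\varphi\|_\infty$. Replacing $\tilde X$ by $X_t$ gives the claim.
\end{proof}

We next record a one-step expansion. If $|\varphi|\le R$ and $c\ge\eta$, every partial derivative of $P_c\varphi$ of order $k\le4$ is bounded by $C\Lambda\eta^{-k/2}$. Let $X$ be admissible, and apply It\^o's formula to $w(r,X_r)$, where $w(r,\cdot)=P_{\eta'-r}\varphi$ and $r\le h$. We have $|\sigma_r\sigma_r\T-I|\le C$ and $\E|X_r-x|\le C\sqrt{dh}$. The quantities $Dw$ and $D^2w$ at $(r,X_r)$ differ from their values at $(0,x)$ by at most
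\[
C\Lambda\big(d^{3/2}\eta^{-3/2}|X_r-x|+d^2\eta^{-2}h\big).
\]
Since $h=\eta^5$, it follows that
\begin{equation}\label{ito}
\Big|\E P_\eta\varphi(X_h)-P_{\eta'}\varphi(x)-\E\int_0^h\big[b_r\cdot D+\tfrac12(\sigma_r\sigma_r\T-I):D^2\big]P_{\eta'}\varphi(x)\,dr\Big|\le C\Lambda d^2\sqrt\eta\,h .
\end{equation}

We write $\mathbf u=(u_0,\dots,u_{N-1})$.

\begin{Lemma}\label{feas}
There is $C_0$, depending only on $T,K,L$, such that $\Rc_i(\mathbf u)\le0$ everywhere, for all $i<N$.
\end{Lemma}

\begin{proof}
Fix $x$ and $a$, and let $y=x+\sqrt\eta\,\zeta$ with $\zeta$ independent of $W$. Let $X$ start from $y$ with the constant control $a$, and put $\bar X=y+b(x,a)h+\sigma(x,a)W_h$. For $r\le h$ we have $\E|X_r-x|^2\le Cd\eta$. Dynamic programming gives
\[
P_\eta u_i(x)\ge\E\,u_{i+1}(X_h)+hf(t_i,x,a)-C\Lambda h\sqrt{d\eta}.
\]
Write $X_h-\bar X=\Delta^b+\Delta^\sigma$, the sum of a time integral and a stochastic integral. Their $L^2$ norms are at most $Ch\sqrt{d\eta}$ and $C\sqrt{hd\eta}$, and $\E[\Delta^\sigma\mid y]=0$. We claim that
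\[
|\E\,u_{i+1}(X_h)-\E\,u_{i+1}(\bar X)|\le C\Lambda dh\sqrt\eta .
\]
In case (a), $\Delta^\sigma=0$ and the claim follows from \eqref{reg}. In case (b), it follows from
\[
|u_{i+1}(X_h)-u_{i+1}(\bar X)-Du_{i+1}(y)\cdot(X_h-\bar X)|\le\Lambda\big(|X_h-y|+|\bar X-y|\big)|X_h-\bar X|,
\]
because $|X_h-y|$ and $|\bar X-y|$ have $L^2$ norms at most $C\sqrt{dh}$.

Finally, $\E\,u_{i+1}(\bar X)=\E P_\eta u_{i+1}(x+b(x,a)h+\sigma(x,a)W_h)$. Applying \eqref{ito} with constant coefficients gives $\Rc_i^a(\mathbf u)(x)+\omega\le C\Lambda d^2\sqrt\eta$, where $C$ does not depend on $C_0$. Take $C_0\ge C$.
\end{proof}

\begin{Lemma}\label{cert}
There is $1\le\kappa\le CN^C$ such that, whenever $|V_i|\le R$ for all $i$,
\[
\|P_\eta V_j-u_j\|_{L^1(\mu_j^-)}\le J(V)-J(\mathbf u)+C\omega .
\]
\end{Lemma}

\begin{proof}
Let $X$ start from $x$ at time $t_j$ with an arbitrary control $\alpha$. Apply \eqref{ito} conditionally at time $t_i$. Replacing $(r,X_r)$ by $(t_i,X_{t_i})$ in $b,\sigma,f$ costs at most $Ch\sqrt{dh}\,\Lambda d/\eta\le C\omega h$. Hence
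\[
\E_i\Big[P_\eta V_{i+1}(X_{t_{i+1}})+\int_{t_i}^{t_{i+1}}f(r,X_r,\alpha_r)dr\Big]\le P_\eta V_i(X_{t_i})+h\,\Rc_i(V)^+(X_{t_i})+C\omega h .
\]
Sum over $i\ge j$, and use $|P_\eta g-g|\le\omega$. The expected payoff of $\alpha$ is then at most
\[
P_\eta V_j(x)+h\sum_{i\ge j}\E\,\Rc_i(V)^+(X_{t_i})+C\omega .
\]
By the derivative bounds above, the supremum and the Lipschitz constant of $\Rc_i(V)^+$ are at most $C\Lambda d^2h^{-2}$. For $i>j$, apply Lemma \ref{cover} with $\delta=h^5$ and $\vartheta=h^3$, and put $\kappa=(2h^{-8})^C$. The two additive errors are at most $C\Lambda d^2\sqrt h\le C\omega$. The resulting bound does not depend on $\alpha$, so
\[
(u_j-P_\eta V_j)^+(x)\le\kappa h\sum_{i\ge j}P_{t_i-t_j}\big[\Rc_i(V)^+\big](x)+C\omega .
\]
Integrate against $\mu_j^-$, which $P_{t_i-t_j}$ transports to $\mu_i^-$. Using $|y|=y+2(-y)^+$, we get
\[
\|P_\eta V_j-u_j\|_{L^1(\mu_j^-)}\le J(V)-\int u_j\,d\mu_j^-+C\omega .
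\]
By Lemma \ref{feas}, $J(\mathbf u)=\int P_\eta u_j\,d\mu_j^-\le\int u_j\,d\mu_j^-+C\omega$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
We work in the Hilbert space $\bigoplus_{i<N}L^2(\mu_{t_i})$.

{\it Step 1: approximate subgradients.} Fix $V$ with $|V_i|\le R$, and let $a_i,\iota_i$ be computed from $V$ as in Section \ref{secCSD}. Define the affine functional
\[
J_V(V')=\int V'_j\,d\mu_{t_j}+2\kappa h\sum_{i<N}\E\big[\iota_i(\xi_i)\,\Rc_i^{a_i(\xi_i)}(V')(\xi_i)\big].
\]
Clearly $J_V\le J$. Put $\mathrm{err}=\max_a|\hat\Rc_i^a-\Rc_i^a(V)|$. By the choice of $a_i$ and $\iota_i$,
\[
\iota_i\Rc_i^{a_i}(V)\ge\Rc_i(V)^+-2\,\mathrm{err}.
\]
Since $\E|\zeta|^2=d$ and $\E|\zeta\zeta\T-I|^2\le2d^2$, we have $\E\,\mathrm{err}\le C\Lambda d/(h\sqrt{m_0})$. A polynomial $m_0$ therefore ensures $J_V(V)\ge J(V)-\eps$.

Let $S_i(V)$ be the mean of the sampler $\hat S_i(V)$. Substitute \eqref{weights} in $J_V$, and condition each term on the point where $V'_i$ is evaluated. This shows that $S(V)$ is the gradient of $J_V$. Hence
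\begin{equation}\label{subg}
\langle S(V),V-\mathbf u\rangle=J_V(V)-J_V(\mathbf u)\ge J(V)-J(\mathbf u)-\eps .
\end{equation}
When $y\sim\mu_{t_i}$, the vector $\zeta'$ is standard Gaussian and independent of $\xi'$ and $a_{i-1}(\xi')$. As $h\le\eta'$ and $h\le1$, the weight $\pi$ then has $L^4$ norm at most $C$. So $\hat S_i(V)$ has $L^4$ norm at most $C\kappa$, and $\|S(V)\|\le\bar S:=C\kappa\sqrt N$.

{\it Step 2: descent.} Put $\bar R=2R\sqrt N$, which bounds $r_q:=\|V^q-\mathbf u\|$ for every $q$. Choose
\[
\lambda=\frac\eps{\bar S^2},\qquad\bar q=\Big\lceil\frac{\bar R^2}{\lambda\eps}\Big\rceil,\qquad\delta=\frac{\lambda\eps}{\bar R\sqrt N},\qquad p=\frac\eps{N\bar q},
\]
and run {\sc Comp} with $M=R+C\lambda\kappa$. Truncation at $R$ does not increase the distance to $u_i$. By Proposition \ref{comp}, with probability at least $1-\eps$, for all $q<\bar q$,
\[
r_{q+1}\le\|V^q-\lambda S(V^q)-\mathbf u\|+\sqrt N(2\rho_B+\delta).
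\]
For nonnegative numbers, $y\le y'+y''$ implies $y^2\le y'^2+2yy''$. With \eqref{subg}, this gives
\[
r_{q+1}^2\le r_q^2-2\lambda\big(J(V^q)-J(\mathbf u)-\eps\big)+\lambda^2\bar S^2+2\bar R\sqrt N(2\rho_B+\delta).
\]
Sum over $q$ and use the convexity of $J$:
\[
J(\bar V)-J(\mathbf u)\le3\eps+2\bar R\sqrt N\rho_B/\lambda\le3\eps+C\eps^{-1}\Lambda N^C\rho_B .
\]
Lemma \ref{cert} now gives the error bound. All parameters are polynomial, and each $V^q$ is a stored family of truncated tensor trains of polynomial size. The cost bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $j<N$ with $t_j\le t\le t_{j+1}$. For CBDP, put $\varphi=V_j$ and $c=s+t_j$. For CSD, put $\varphi=P_\eta\bar V_j$ and $c=s+t_j-\eta$. In both cases $|\varphi|\le R$, and $\varphi$ has a sampler that is bounded by $R$ and has polynomial cost.

By Pinsker's inequality, the total variation distance between $\gamma^c$ and $\mu_t$ is at most $C\sqrt d\,h^{1/5}/s$. Together with \eqref{reg}, this gives
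\[
\|\varphi-u(t,\cdot)\|_t^2\le2\|\varphi-u_j\|_{L^2(\gamma^c)}^2+C\Lambda^2d\,h^{1/5}/s .
\]
Moreover, $\|\varphi-u_j\|_{L^2(\gamma^c)}^2\le2R\|\varphi-u_j\|_{L^1(\gamma^c)}$.

Apply Theorem \ref{thA} or Theorem \ref{thB} with accuracy $\eps^2/(C'\Lambda)$ and $N=\lceil Q^{C'}\rceil$, for a large constant $C'$. If $\rho_B\le Q^{-C}$ with $C$ large enough, then $\|\varphi-u(t,\cdot)\|_t\le\eps/2$ with probability at least $1-\eps/2$.

Finally, compress $\varphi$ under $\mu_t$ with $\delta=\eps/4$ and $p=\eps/2$. By \eqref{nonexp}, the error is at most $3\eps/4+2\rho_B\le\eps$. The total cost is at most $(QB)^C$, after increasing $C$. \qed

\begin{Remark}
Point values are a special case. Take $t=0$ and $s=\eps^2/(Cd\Lambda^2)$. By \eqref{reg}, the mean of $\Uc$ under $\mu_0$ is then within $2\eps$ of $u(0,0)$. This mean is read from the Hermite coefficients of $\Uc$.
\end{Remark}

\section{Examples and a lower bound}\label{secex}

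\subsection{Equations for which the hypothesis follows from the data}

{\it Hidden factors.} Suppose that all the data depend on $x$ only through $\Theta x$, where $\Theta$ is an unknown $k\times d$ matrix with orthonormal rows. By translation invariance, $u(t,x)=\tilde u(t,\Theta x)$. For $\delta\le1$, take
\[
G(x)=P_{\delta^2}\big(\tilde u(t,\cdot)1_{|\cdot|\le1/\delta}\big)(\Theta x),
\]
with the heat semigroup of $\R^k$. By \eqref{reg} and Chebyshev's inequality, $\|u(t,\cdot)-G\|_t\le C_k\Lambda\delta$. The Fourier measure of $G$ has mass at most $C_k\Lambda\delta^{-2k}$. By Proposition \ref{classes}(ii), Corollary \ref{iff} applies for each fixed $k$, to all three problems and on any horizon.

\medskip\noindent
{\it Barron data with no low-dimensional structure.} Let $\|\varphi\|_{(k)}=\int(1+|\theta|)^k|\mathfrak m|(d\theta)$, where $\mathfrak m$ is the Fourier measure of $\varphi$. Consider \eqref{SL} with $\|g\|_{(1)}\le r$ and with $f$ a fixed polynomial in $y$ and $|z|^2$. This includes the Allen--Cahn and viscous Hamilton--Jacobi equations.

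The norm $\|\cdot\|_{(0)}$ is submultiplicative, and $\|D\varphi\cdot D\psi\|_{(0)}\le\|\varphi\|_{(1)}\|\psi\|_{(1)}$. Also $\|P_t\varphi\|_{(1)}\le(1+t^{-1/2})\|\varphi\|_{(0)}$. The usual contraction argument gives $\|u(t,\cdot)\|_{(1)}\le2r$ when $T\le T_0(r,f)$, with $T_0$ independent of $d$. Projecting $(y,z)$ on the ball of radius $2r$ leaves $u$ unchanged and makes {\bf (H1)} hold. Thus $\rho_B=0$ for $B=\max(1,2r)$, and $u(t,\cdot)$ is learned in $(2d/(s\eps))^C$ operations.

\subsection{The bound on the controls is needed}

\begin{Proposition}\label{lower}
Let $T=s=1$ and $1\le k\le d$. There is a family of equations \eqref{HJB}, differing only in $g$, that satisfies {\bf (H2)} with
\[
\sigma=I,\qquad f=0,\qquad\Lambda=\sqrt k,\qquad K^2\le9k\log(4k),\qquad\rho_1=0,
\]
and has the following property. Any randomized algorithm that, for each member, approximates $u(0,\cdot)$ within $1/5$ in $L^2(\mu_0)$ with probability at least $2/3$ needs at least $2^k/3$ evaluations of $g$ in the worst case.
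\end{Proposition}

Taking $k=\lceil\log^2d\rceil$, we see that polynomial complexity already fails for a polylogarithmic $K$, even when the solution has rank one.

\begin{proof}
Let $\ell=1+2\sqrt{\log(4k)}$, $\A=[-\ell,\ell]^k$ and $b(x,a)=(a,0)$. Put $\chi(z)=\min(1,(\ell-|z|)^+)$. The family consists of $g=0$ and the functions
\[
g_v(x)=\prod_{i\le k}\chi(x_i-v_i),\qquad v\in\{-\ell,\ell\}^k .
\]
Let $\psi\in[0,1]$ be the solution of $\partial_t\psi+\frac12\psi''+\ell|\psi'|=0$ with $\psi(1,\cdot)=\chi$, which is classical for $t<1$. Since $\psi\ge0$, the product $u_v=\prod_{i\le k}\psi(t,x_i-v_i)$ solves \eqref{HJB} with terminal condition $g_v$. It has rank one, so $\rho_1=0$.

Under the constant control $v$ and the initial law $\mu_0$, each of the $k$ coordinates $X_1^i-v_i$ is centered Gaussian with variance $2$. It leaves $[1-\ell,\ell-1]$ with probability at most $1/(2k)$. Hence $\|u_v(0,\cdot)\|_0\ge1/2$.

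The sets $\{g_v>0\}$ are pairwise disjoint. Suppose that the algorithm makes at most $q$ evaluations, and run it on $g=0$. For some $v$, it queries $\{g_v>0\}$ with probability at most $q2^{-k}$. Otherwise its output is the same as on $g_v$. No output is within $1/5$ of both $0$ and $u_v(0,\cdot)$. Therefore $2/3-q2^{-k}\le1/3$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bak} A. Bakshi, J. Bostanci, W. Kretschmer, Z. Landau, J. Li, A. Liu, R. O'Donnell, E. Tang. Learning the closest product state. arXiv:2411.04283.
\bibitem{Bar} A. Barron. Universal approximation bounds for superpositions of a sigmoidal function. {\it IEEE Trans. Inform. Theory} 39, 1993.
\bibitem{BEJ} C. Beck, W. E, A. Jentzen. Machine learning approximation algorithms for high-dimensional fully nonlinear partial differential equations and second-order backward stochastic differential equations. {\it J. Nonlinear Sci.} 29, 2019.
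\bibitem{BDF} T. Beretti, T. Do, A. Fern\'andez-Hern\'andez, A. Jentzen, B. Kuckuck. Polynomial tractability through nonlinear Monte Carlo: Gradient dependent semilinear heat equations can be solved without the curse of dimensionality. arXiv:2612.44687.
\bibitem{CG} Y. Chen, D. Goldberg. Polynomial time algorithm for optimal stopping with fixed accuracy. arXiv:1807.02227.
\bibitem{Cra} M. Cramer et al. Efficient quantum state tomography. {\it Nat. Commun.} 1, 2010.
\bibitem{dFVR} D. de Farias, B. Van Roy. The linear programming approach to approximate dynamic programming. {\it Oper. Res.} 51, 2003.
\bibitem{DKK} S. Dolgov, D. Kalise, K. Kunisch. Tensor decomposition methods for high-dimensional Hamilton--Jacobi--Bellman equations. {\it SIAM J. Sci. Comput.} 43, 2021.
\bibitem{EHJ} W. E, J. Han, A. Jentzen. Deep learning-based numerical methods for high-dimensional parabolic partial differential equations and backward stochastic differential equations. {\it Commun. Math. Stat.} 5, 2017.
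\bibitem{EKP} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng, M.-C. Quenez. Reflected solutions of backward SDE's, and related obstacle problems for PDE's. {\it Ann. Probab.} 25, 1997.
\bibitem{EMZ} R. Eldan, D. Mikulincer, A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. {\it Ann. Probab.} 48, 2020.
\bibitem{FTW} A. Fahim, N. Touzi, X. Warin. A probabilistic numerical method for fully nonlinear parabolic PDEs. {\it Ann. Appl. Probab.} 21, 2011.
\bibitem{FV} W. Fleming, D. Vermes. Convex duality approach to the optimal control of diffusions. {\it SIAM J. Control Optim.} 27, 1989.
\bibitem{Gon} L. Gonon. Random feature neural networks learn Black--Scholes type PDEs without curse of dimensionality. arXiv:2106.08900.
\bibitem{HPW} C. Hur\'e, H. Pham, X. Warin. Deep backward schemes for high-dimensional nonlinear PDEs. {\it Math. Comp.} 89, 2020.
\bibitem{HJKN} M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen. A proof that rectified deep neural networks overcome the curse of dimensionality in the numerical approximation of semilinear heat equations. {\it Partial Differ. Equ. Appl.} 1, 2020.
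\bibitem{HJKNW} M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen, P. von Wurstemberger. Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations. {\it Proc. R. Soc. A} 476, 2020.
\bibitem{KM} E. Kushilevitz, Y. Mansour. Learning decision trees using the Fourier spectrum. {\it SIAM J. Comput.} 22, 1993.
\bibitem{NSW} A. Neufeld, P. Schmocker, S. Wu. Full error analysis of the random deep splitting method for nonlinear parabolic PDEs and PIDEs. arXiv:2405.05192.
\bibitem{Ose} I. Oseledets. Tensor-train decomposition. {\it SIAM J. Sci. Comput.} 33, 2011.
\bibitem{OXW} D. Ouyang, J. Xiao, X. Wang. Generalization error analysis of deep backward dynamic programming for solving nonlinear PDEs. arXiv:2407.14566.
\bibitem{Pham} H. Pham. {\it Continuous-time Stochastic Control and Optimization with Financial Applications}. Springer, 2009.
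\bibitem{PWG} H. Pham, X. Warin, M. Germain. Neural networks-based backward scheme for fully nonlinear PDEs. {\it Partial Differ. Equ. Appl.} 2, 2021.
\bibitem{RSN} L. Richter, L. Sallandt, N. N\"usken. Solving high-dimensional parabolic PDEs using the tensor train format. {\it Proc. ICML}, 2021.
\end{thebibliography}
\end{document}
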